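# Heavy to light Higgs boson decays beyond NLO in the Singlet Extension of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a heavy Higgs boson into two light ones is known at one loop in the singlet extension of the Standard Model. We go beyond this order for a heavy singlet-like state. We work at leading power in $v/m_H$ and at vanishing electroweak gauge couplings, with arbitrary portal and singlet self-couplings. We obtain the branching ratio of $H\to hh$ at next-to-next-to-leading order (NNLO), in terms of the residue of the Standard Model Higgs propagator. The singlet couplings first enter it at this order. We also show that $\Gamma_{hh}:\Gamma_{W_LW_L}:\Gamma_{Z_LZ_L}=K^2:2:\rho^2$ to all orders, where $K$ and $\rho$ are Standard Model observables. This fixes the $H\to hh$ width to all orders in an on-shell scheme for the mixing angle. At leading order in the portal coupling we give the two-loop decay amplitude in closed form.

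## 1 Introduction

The scalar found at the LHC [1] behaves so far like the Higgs boson of the Standard Model (SM), but the data leave room for further scalars. The most economical addition is a real gauge singlet [2]. When it acquires a vacuum expectation value (vev), it mixes with the doublet into a light state $h$ and a heavy state $H$. The decay $H\to hh$ then probes the new potential, and its branching ratio is an input to resonant di-Higgs searches.

Bojarski, Chalons, López-Val and Robens [3] computed this width at next-to-leading order (NLO). They compared four renormalization schemes and found corrections of a few percent in the allowed region, growing beyond 50% at small $\tan\beta$. Later work added further one-loop calculations [4], on-shell definitions of the mixing angle [5] and automated tools [6].

At two loops, scalar self-couplings are available at zero external momentum [7], which does not describe a decay. For a heavy resonance, Alte, König and Neubert [8] constructed the effective theory and resummed electroweak logarithms. The branching ratios in this limit are commonly taken from the lowest-order pattern $hh:WW:ZZ=1:2:1$, as in Ref. [9]. We are not aware of a published on-shell NNLO result for $H\to hh$.

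In this paper we derive three results.

1. An all-order formula for the $H\to hh$ width, Eq. (8), valid for arbitrary singlet couplings.
2. The branching ratio at NNLO, Eq. (20), also for arbitrary singlet couplings.
3. The two-loop amplitude at leading order in the portal coupling, Eq. (21).

All three hold at leading power in $v/m_H$ and in the gaugeless limit. They are therefore additions to the complete NLO calculation, which remains necessary for power corrections and gauge effects.

We build on several known ideas. The separation of scales follows Refs. [8,10]. Defining a mixing angle through decays into weak bosons was proposed in Ref. [5]. The closest two-loop calculation is that of a heavy SM Higgs boson, where the massive vertex integrals and the four-body rates were partly evaluated numerically [11]. We avoid the vertex integrals by using unitarity, as is done for two-jet rates in QCD [12].

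Section 2 introduces the model, and Section 3 contains the renormalization and the all-order results. Section 4 presents the NNLO calculation and Section 5 its numerical size. We summarize in Section 6. The integrals are evaluated in the Appendix.

## 2 Model setup at the classical level

### 2.1 Classical Lagrangian

We use the conventions of Ref. [3],

$$
\mathcal V=\mu_\Phi^2\,\Phi^\dagger\Phi+\lambda_1(\Phi^\dagger\Phi)^2+\mu_s^2S^2+\lambda_2S^4+\lambda_3\,\Phi^\dagger\Phi\,S^2 ,\tag{1}
$$

with $\langle S\rangle=v_s/\sqrt2$, $\tan\beta=v_s/v$ and mixing angle $\alpha$.

### 2.2 Mass spectrum and interactions

We take $v/v_s\to0$ at fixed quartic couplings. Then $h$ is the SM-like state and $H=\sqrt2S-v_s$. At the scale $m_H$ the doublet is massless. Writing $\Phi^\dagger\Phi=\phi^2/2$ with four real components,

$$
\mathcal V=\frac{m_H^2}{2}H^2+\lambda_2v_sH^3+\frac{\lambda_2}{4}H^4+\frac{\kappa}{2}H\phi^2+\frac{\lambda_3}{4}H^2\phi^2+\frac{\lambda_1}{4}(\phi^2)^2 ,\tag{2}
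$$

where $m_H^2=2\lambda_2v_s^2$ and $\kappa=\lambda_3v_s=m_H^2\sin\alpha/v$. The SM quartic coupling is $\lambda=\lambda_1-\eta/2$, with

$$
\eta=\frac{\kappa^2}{m_H^2}=\frac{\lambda_3^2}{2\lambda_2}=\frac{m_H^2\sin^2\alpha}{v^2},\qquad \lambda_3=\frac{m_H^2\sin\alpha}{v^2\tan\beta}.\tag{3}
$$

The mixing angle is of order $v/m_H$, while $\eta$ and $\lambda_3$ are restricted only by perturbativity.

### 2.3 Input parameters

Unless stated otherwise we set $g=g'=0$ and keep the top Yukawa and strong couplings. The longitudinal weak bosons are then the Goldstone bosons $w^\pm$ and $z$ [13]. We define

$$
(a_\lambda,\,a_t,\,a_s,\,a_3,\,a_\eta)=\frac{(\lambda,\;y_t^2,\;g_s^2,\;\lambda_3,\;\eta)}{16\pi^2},\qquad \ell=\ln\frac{m_H^2}{\mu^2}-2 .
$$

The first three are the $\overline{\rm MS}$ couplings of the SM at the scale $\mu$. The last two will appear only in the highest order, so their scheme is irrelevant. In Euclidean Green functions, $\ell$ stands for $\ln(Q^2/\mu^2)-2$. We write $\zeta_n=\zeta(n)$.

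## 3 Renormalization

### 3.1 Setup

We expand the amplitude for $H\to\phi_i\phi_i$, with $\phi_i=h,w,z$, by regions [14]. Lines with virtuality of order $m_H^2$ form a hard subgraph. The others are soft, or collinear to one of the two decay directions $n$ and $\bar n$.

Each additional light line attached to the hard subgraph costs a power of $v/m_H$, and so does each insertion of $v$. Longitudinal gluons are the exception, but they sum to Wilson lines, which are trivial for a colourless field. At leading power there is thus one line per direction. Electroweak symmetry then allows a single operator that can create two scalars [8],

$$
H\,(\Phi_n^\dagger\Phi_{\bar n}+{\rm h.c.})=H\,\phi_n\cdot\phi_{\bar n}.
$$

The two directions do not communicate at this power. The exchange of soft scalars or fermions is suppressed, and soft gluons decouple from colourless jets. Each collinear factor is therefore the matrix element of one SM field. At any loop order,

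$$
\mathcal M(H\to\phi_i\phi_i)=-\,\mathcal C(\mu)\,Z_i(\mu).\tag{4}
$$

Here $Z_i$ is the pole residue of the $\overline{\rm MS}$ propagator of $\phi_i$ in the SM. The coefficient $\mathcal C=\kappa+\dots$ is common to all channels and contains every loop with a heavy line.

The total width has no mass singularities [15], so its leading power can be computed in the massless theory (2). We define $E$ by

$$
\Gamma_{\rm tot}=\frac{|\mathcal C|^2E}{8\pi m_H}.\qquad\text{Since}\quad \Gamma_{hh}=\frac{|\mathcal C Z_h|^2}{32\pi m_H},\qquad {\rm BR}(H\to hh)=\frac{|Z_h|^2}{4E}.\tag{5}
$$

Branching ratios are understood as ratios of resonant rates at $s=m_H^2$, in which the propagator of $H$ cancels.

### 3.2 Light Higgs sector

Ratios of the residues $Z_i$ are observables. Let $\bar v$ be the exact vev of the renormalized doublet, and let $f_\pm$ and $f_0$ be the Goldstone decay constants. The Ward identities of the broken currents give

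$$
f_\pm Z_w^{1/2}=f_0Z_z^{1/2}=\bar v .
$$

In the gaugeless limit $G_F=1/(\sqrt2f_\pm^2)$ and $\rho=f_\pm^2/f_0^2$ [16]. Hence $Z_z/Z_w=\rho$.

Next consider a light lepton, at first order in its Yukawa coupling $y_\tau$. It has no vertex or self-energy corrections. Its mass is $y_\tau\bar v/\sqrt2$, and its coupling to $h$ is $y_\tau Z_h^{1/2}/\sqrt2$. Relative to the Born width written with $G_F$ and $m_\tau$, this gives [17]

$$
K\equiv\frac{\Gamma(h\to\tau^+\tau^-)}{\Gamma^{\rm LO}(h\to\tau^+\tau^-)}=\frac{|Z_h|}{Z_w}.
$$

Inserting both ratios into Eq. (4), we obtain

$$
\boxed{\;\Gamma(H\to hh):\Gamma(H\to W_L^+W_L^-):\Gamma(H\to Z_LZ_L)=K^2:2:\rho^2\;}\tag{6}
$$

to all orders in $\lambda_{1,2,3}$, $y_t$ and $g_s$.

### 3.3 Mixing angle

In the spirit of Ref. [5], we fix the mixing angle by the physical condition

$$
\Gamma(H\to W_L^+W_L^-)=\sin^2\alpha\,\frac{G_Fm_H^3}{8\sqrt2\,\pi}.\tag{7}
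$$

It involves no tadpole prescription and no renormalization scale. Equation (6) then gives

$$
\Gamma(H\to hh)=K^2\,\sin^2\alpha\,\frac{G_Fm_H^3}{16\sqrt2\,\pi}.\tag{8}
$$

In this scheme the entire radiative correction is the SM constant $K^2$. It depends neither on $m_H$ nor on $\tan\beta$, so no definition of the singlet vev beyond tree level is needed.

### 3.4 Small mixing

A related statement holds for arbitrary masses and with the gauge couplings switched on. For $\lambda_3=0$ the model is the product of the SM and a $\phi^4$ theory whose lightest particle is $H$. We absorb the vevs of $\Phi^\dagger\Phi$ and $S^2$ into the mass parameters. First-order perturbation theory in $\lambda_3$ then gives, for any SM final state $X$,

$$
\mathcal M(H\to X)=-\kappa\,\langle X|\Phi^\dagger\Phi|0\rangle+\mathcal O(\lambda_3^2),\qquad \kappa\equiv\lambda_3\langle0|S^2|H\rangle .\tag{9}
$$

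This $\kappa$ reduces to $\lambda_3v_s$ at tree level, and it contains all orders in $\lambda_2\propto\cot^2\beta$.

At fixed $m_H$ and $\tan\beta$ one has $\lambda_3\propto\sin\alpha$. The part of the large low-$\tan\beta$ corrections of Ref. [3] that survives as $\sin\alpha\to0$ is therefore common to all channels. It cancels in every branching ratio.

## 4 Heavy-to-light Higgs decays at NNLO

### 4.1 Organization of the calculation

By the optical theorem, $\Gamma_{\rm tot}$ is the sum of the cuts of the $H$ self-energy. No cut can cross an $H$ line. The virtual corrections to the two-body vertex make up $\mathcal C$, which is divided out in Eq. (5). In particular, the massive two-loop vertex integrals drop out of $E$.

Through NNLO the cuts fall into four classes,

$$
E=E_{\rm prop}+E_{\rm box}+E_3+E_4 .\tag{10}
$$

- $E_{\rm prop}$ contains the cuts through two doublet propagators dressed with SM self-energies, with both vertices at their on-shell value.
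- $E_{\rm box}$ contains the remaining cuts of the graph with a top-quark box.
- $E_3$ is the correction from heavy lines to the decay into a scalar and two quarks.
- $E_4$ is the decay into four scalars, without the terms already in $E_{\rm prop}$.

There is no term of order $a_\lambda a_t$. The one-loop vertex correction from the quartic coupling depends only on $m_H^2$, and so it cancels against $\mathcal C$.

Below we set $m_H=1$ and $s_{ij\dots}=(p_i+p_j+\dots)^2$. Brackets $\langle\dots\rangle$ denote averages over massless phase space. Relative to the two-body volume, the three- and four-body volumes are $w_n/(16\pi^2)^{n-2}$, with $w_3=1/2$ and $w_4=1/12$.

### 4.2 Propagator corrections

We write the renormalized doublet propagator as $\mathcal D(\ell)/Q^2$. Then

$$
\begin{aligned}
\mathcal D^{-1}=1&-3a_t\ell-6a_\lambda^2\left(\ell-\tfrac54\right)-\tfrac94a_t^2\left(\ell^2-3\ell+\tfrac{17}{4}\right)\\
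&-a_sa_t\left(-12\ell^2+20\ell-43+48\zeta_3\right).
\end{aligned}\tag{11}
$$

The first line is derived in Appendix A.1. The second is the known QCD correction to the massless scalar correlator [18]. It replaces $L-2$ by $L-2+\frac{\alpha_s}{\pi}\left(-L^2+\frac{17}{3}L-\frac{131}{12}+4\zeta_3\right)$, where $L=\ell+2$.

Consider two propagators $(Q^2)^{-1-\delta_1}$ and $(Q^2)^{-1-\delta_2}$, and set $\delta=\delta_1+\delta_2$. The discontinuity of their bubble, relative to the free one, is

$$
\frac{\Gamma(1-\delta_1)\Gamma(1-\delta_2)}{\Gamma(1+\delta_1)\Gamma(1+\delta_2)\Gamma(1-\delta)\Gamma(2-\delta)}=1+\delta+(1-\zeta_2)\delta^2+\dots
$$

To second order it depends only on $\delta$. Differentiating generates the logarithms. Thus $E_{\rm prop}$ follows from $\mathcal D^2$ by the replacements $\ell\to\ell-1$ and $\ell^2\to\ell^2-2\ell+2-2\zeta_2$:

$$
\begin{aligned}
E_{\rm prop}=1&+6a_t(\ell-1)+a_\lambda^2(12\ell-27)+a_t^2\left(\tfrac{63}{2}\ell^2-\tfrac{153}{2}\ell+\tfrac{765}{8}-63\zeta_2\right)\\
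&+a_sa_t\left(-24\ell^2+88\ell-174+48\zeta_2+96\zeta_3\right).
\end{aligned}\tag{12}
$$

### 4.3 Top-quark box

Vertices with $\Phi$ and $\Phi^\dagger$ alternate along a quark loop. The two scalars coming from one $H$ vertex are therefore adjacent, and only the planar box occurs.

Let its Euclidean quark momenta be $k_a,k_b,k_c,k_d$, and let $D_i=k_i^2$. The scalars from one $H$ vertex carry $k_u=k_b-k_c$ and $k_v=k_d-k_c$. Those from the other carry $k_{u'}=k_b-k_a$ and $k_{v'}=k_d-k_a$.

A quartic vertex joining the two bubbles has weight $-6a_\lambda$. The box replaces $a_\lambda$ by $3a_t^2\int\mathcal N/(D_aD_bD_cD_d)$, where

$$
\mathcal N=\tfrac14{\rm tr}\left[\not k_a\not k_b\not k_c\not k_d\right].
$$

Constant fields reproduce the one-loop quartic potential, which fixes this normalization. The graph thus has the prefactor $-18a_t^2$. Each $n$-particle cut contributes $w_n$ times the average of the uncut factors.

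*Two-quark cut.* The subloop is $\int k_c^\mu/(D_cD_uD_v)=\xi_bk_b^\mu+\xi_dk_d^\mu$. For $D_b=D_d=0$ the trace vanishes.

*Three-particle cuts.* There are four equal ones. Take the cut through $u',a,d$. Contracting the subloop with $2k_d$ gives $\xi_b=\ln(D_b/Q^2)/(D_b-Q^2)$. The trace is $-\xi_bD_bD_{v'}/2$, which cancels both uncut propagators. On the cut $Q^2=-1$ and $D_b=-x$, where $x$ has density $2(1-x)$. Each cut therefore gives

$$
w_3\left\langle\frac{-\ln x}{2(1-x)}\right\rangle=\frac12 .
$$

*Four-particle cuts.* There are two equal ones. By Appendix A.3, each gives

$$
w_4\left\langle\frac{s_{12}s_{34}+s_{13}s_{24}-s_{14}s_{23}}{4\,s_{12}s_{34}\,s_{123}s_{234}}\right\rangle=\zeta_2-\frac32 .\tag{13}
$$

The sum of all cuts is $2\zeta_2-1$, so

$$
E_{\rm box}=18a_t^2(1-2\zeta_2).\tag{14}
$$

### 4.4 Portal corrections to the three-body decay

Let $x$ be the virtuality of the doublet line that decays into quarks. The lowest-order spectrum is $6a_t(1-x)/x$.

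Four one-loop graphs depend on $x$. They are the $H\phi$ bubble at the vertex, the triangle $C_1$ with $H$ exchange, the triangle $C_2$ with $\phi$ exchange, and the $H\phi$ self-energy of the virtual line. Their values at $x=0$ belong to $\mathcal C$. The Feynman rules of Eq. (2) give the remaining relative correction,

$$
\begin{aligned}
\delta V(x)={}&a_3\big\{3[C_2(x)-C_2(0)]-b(x)\big\}\\
&+a_\eta\big\{C_1(x)-C_1(0)-b(x)/x+\tfrac12\big\},
\end{aligned}\tag{15}
$$

with $b(x)=1+\frac{1-x}{x}\ln(1-x)$. Since $\delta V(0)=0$, the integral over the spectrum converges. With Appendix A.2 and ${\rm Cl}_2\equiv{\rm Cl}_2(\pi/3)$,

$$
\begin{aligned}
E_3&=12a_t\int_0^1dx\,\frac{1-x}{x}\,{\rm Re}\,\delta V(x)\\
&=12a_t\Big\{a_3\left(3+3\zeta_3-2\pi{\rm Cl}_2\right)+a_\eta\left[\tfrac32\zeta_2(1-\ln2)+\tfrac58\zeta_3-\tfrac74\right]\Big\}.
\end{aligned}\tag{16}
$$

As a check, set $\lambda_3=\eta$, where these graphs are those of a heavy SM Higgs boson. At $x=1$ one Goldstone boson is soft, and the Ward identity equates the correction to that of the fermionic decay. The known one-loop factors [11,17] then require

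$$
{\rm Re}\,\delta V(1)=\frac{a_3}{2}\left[\left(\tfrac{13}{2}-\sqrt3\pi\right)-\left(\tfrac{19}{2}+5\zeta_2-3\sqrt3\pi\right)\right].
$$

Equation (15) gives exactly this value.

### 4.5 Decays into four scalars

The tree amplitude is $-\kappa(\delta_{12}\delta_{34}A_1+\delta_{13}\delta_{24}A_2+\delta_{14}\delta_{23}A_3)$, where the $\delta_{ij}$ act on the component indices. The $A_i$ are permutations of one another. Put $x=s_{12}$, $y=s_{34}$ and

$$
u=\frac1{s_{123}}+\frac1{s_{124}},\qquad \bar u=\frac1{s_{134}}+\frac1{s_{234}} .
$$

Summing the graphs of Eq. (2), with $2\lambda_1=2\lambda+\eta$, gives

$$
\begin{gathered}
\frac{A_1}{16\pi^2}=2a_\lambda(u+\bar u)+P_1,\qquad P_1=a_3Y-a_\eta W,\\
Y=\frac{1+x+y}{(1-x)(1-y)},\qquad W=\frac{x\,u}{1-x}+\frac{y\,\bar u}{1-y}.
\end{gathered}\tag{17}
$$

For $\lambda=0$ and $\lambda_3=\eta$ the potential is $O(5)$ symmetric. The amplitude then vanishes as $p_4\to0$, as it must for a Goldstone boson.

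Including index sums and identical-particle factors, the rate relative to the two-body one is $\langle2A_1^2+A_1A_2\rangle/[24(16\pi^2)^2]$. The terms $a_\lambda^2/s_{ijk}^2$ are already in $E_{\rm prop}$. The rest is finite:

$$
\begin{aligned}
E_4={}&6a_\lambda^2\left\langle\frac1{s_{123}s_{124}}\right\rangle+\frac{a_\lambda}{2}\big\langle(u+\bar u)P_1\big\rangle+E_{PP},\\
E_{PP}={}&\frac1{12}\langle P_1^2\rangle+\frac1{24}\langle P_1P_2\rangle .
\end{aligned}\tag{18}
$$

The first two averages are evaluated in closed form in Appendix A.3.

For $\langle P_1P_2\rangle$ we have no closed form, but it can be enclosed tightly. By symmetry the three $P_i$ have a common variance $\sigma^2$ and a common covariance. The covariance is at most $\sigma^2$ by the Cauchy–Schwarz inequality. It is at least $-\sigma^2/2$ because $P_1+P_2+P_3$ has non-negative variance. Hence

$$
\begin{gathered}
\frac{\langle P_1\rangle^2}{8}+\frac{\sigma^2}{16}\;\le\;E_{PP}\;\le\;\frac{\langle P_1\rangle^2}{8}+\frac{\sigma^2}{8},\\
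\langle P_1\rangle\simeq2.125\,a_3-1.914\,a_\eta,\qquad \sigma^2\simeq0.92\,a_3^2-2.05\,a_3a_\eta+1.20\,a_\eta^2 .
\end{gathered}\tag{19}
$$

### 4.6 The branching ratio

Adding the four classes, we find ${\rm BR}(H\to hh)=|Z_h|^2/(4E)$ with

$$
\boxed{\begin{aligned}
E={}&1+6a_t(\ell-1)+a_sa_t\left(-24\ell^2+88\ell-174+48\zeta_2+96\zeta_3\right)\\
&+a_t^2\left(\tfrac{63}{2}\ell^2-\tfrac{153}{2}\ell+\tfrac{909}{8}-99\zeta_2\right)+a_\lambda^2\left(12\ell-99+72\zeta_2\right)\\
&+12\,a_3a_t\left(3+3\zeta_3-2\pi{\rm Cl}_2\right)+24\,a_3a_\lambda\left(1+\zeta_3-\zeta_2\right)\\
&-a_\eta a_t\left[21-18\zeta_2(1-\ln2)-\tfrac{15}{2}\zeta_3\right]\\
&-a_\eta a_\lambda\left(114-96\zeta_2+72\zeta_2\ln2-54\zeta_3+36\zeta_4\right)+E_{PP}.
\end{aligned}}\tag{20}
$$

The residue $Z_h$ is an SM quantity, independent of $m_H$ and of the singlet couplings. At two loops it follows from the published scalar self-energy [19]. The singlet couplings are thus absent from the branching ratio at NLO. At NNLO, $\lambda_2$ enters only through $\eta$.

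The branching ratio must not depend on $\mu$. Using $da_t/d\ln\mu=9a_t^2-16a_sa_t$, Eq. (20) gives

$$
\frac{d\ln E}{d\ln\mu}=-4\left(3a_t+6a_\lambda^2-\tfrac{27}{4}a_t^2+20a_sa_t\right).
$$

The bracket is the known anomalous dimension of the doublet, so this cancels the running of $|Z_h|^2$.

### 4.7 Absolute widths at small mixing

At leading order in $\lambda_3$, Eq. (9) gives $\mathcal C=\kappa F$, where $F$ is the massless on-shell form factor of $\Phi^\dagger\Phi$. Its two-loop value is computed in Appendix A.1. With $\tilde\ell=\ell-i\pi$,

$$
\begin{aligned}
\Gamma(H\to hh)={}&\frac{|\kappa\,F\,Z_h|^2}{32\pi m_H},\\
F={}&1+6a_\lambda\tilde\ell+18a_\lambda^2\left(3\tilde\ell^2-2\tilde\ell+3+2\zeta_2\right)\\
&+18a_\lambda a_t\left(\tilde\ell^2-2\tilde\ell+3\right)-9a_t^2\left(\tilde\ell^2+2\zeta_2\right).
\end{aligned}\tag{21}
$$

In the same limit $\Gamma_{\rm tot}=\kappa^2R/(8\pi m_H)$, where $R=E|F|^2$ is the spectral function of $\Phi^\dagger\Phi$. The renormalization group provides a second route to $R$.

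Write the correlator of $\Phi^\dagger\Phi$ as $2p(\ell)/(16\pi^2)$. Restoring the gauge couplings through $a_g=(3g^2+g'^2)/(64\pi^2)$, Appendix A.1 gives

$$
p=-\ell-6a_\lambda\ell^2-3a_t(\ell^2-2\ell+3)+a_g\left(3\ell^2-8\ell+12-12\zeta_3\right).\tag{22}
$$

Let $\gamma_m=d\ln\mu_\Phi^2/d\ln\mu$, and let the vacuum energy run as $d\Lambda/d\ln\mu=\mu_\Phi^4\,b_\Lambda/(16\pi^2)$. Treating $\mu_\Phi^2$ as a source for $\Phi^\dagger\Phi$ gives $(d/d\ln\mu+2\gamma_m)\,p=b_\Lambda$. We solve this for $\partial p/\partial\ell$ and take the discontinuity:

$$
R=\left[\frac{b_\Lambda}{2}-\gamma_m\,p-\frac12\sum_i\frac{da_i}{d\ln\mu}\frac{\partial p}{\partial a_i}\right]_{\ell^2\to\ell^2-2\zeta_2}.\tag{23}
$$

In the gaugeless limit the required SM functions are [20]

$$
\begin{gathered}
\gamma_m=12a_\lambda+6a_t-60a_\lambda^2-72a_\lambda a_t-\tfrac{27}{2}a_t^2+40a_sa_t,\\
\frac{da_\lambda}{d\ln\mu}=24a_\lambda^2+12a_\lambda a_t-6a_t^2 .
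\end{gathered}
$$

All logarithms in Eq. (23) then agree with $E|F|^2$. The constants agree for

$$
b_\Lambda=2-12a_t+(192\zeta_3-204)a_sa_t+\tfrac{153}{4}a_t^2+18a_\lambda^2 .
$$

The box contributes $36a_t^2$ to this expression. We confirm that number by an independent calculation in Appendix A.4, which tests Eqs. (14) and (21) together.

With the complete two-loop $\gamma_m$ [20] and three-loop $b_\Lambda$ [21], Eqs. (22) and (23) also give the small-mixing total width at NNLO including the gauge couplings.

## 5 Phenomenology

We use the SM parameters of Ref. [22] at $\mu=173.1$ GeV: $\lambda=0.1260$, $y_t=0.9348$ and $g_s=1.1636$.

### 5.1 Partial widths

With $X_t=G_FM_t^2/(8\sqrt2\pi^2)$ and the pole mass $M_t$, the leading known terms are [17,23]

$$
\begin{aligned}
K&=1+7X_t\left[1-1.797\tfrac{\alpha_s}{\pi}-16.20\left(\tfrac{\alpha_s}{\pi}\right)^2\right]-\tfrac65X_t\frac{m_h^2}{M_t^2}+(13-2\sqrt3\pi)a_\lambda+\dots,\\
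\rho&=1+3X_t\left[1-2.860\tfrac{\alpha_s}{\pi}-14.59\left(\tfrac{\alpha_s}{\pi}\right)^2\right]+\dots
\end{aligned}
$$

Through Eq. (8), these two- and three-loop QCD corrections carry over directly to $H\to hh$. They give $K^2\simeq1.04$ and $\Gamma_{hh}/\Gamma_{Z_LZ_L}\simeq1.02$, for any value of the singlet couplings.

### 5.2 Branching ratio

Table 1 lists the terms of Eq. (20) that do not involve the singlet couplings.

| $m_H$ [TeV] | $a_t$ | $a_sa_t$ | $a_t^2$ | $a_\lambda^2$ | $1/E$ |
|---|---|---|---|---|---|
| 1 | 1.69 | 0.47 | −0.28 | 0.002 | 0.982 |
| 3 | 8.98 | 0.08 | 0.31 | 0.004 | 0.914 |
| 10 | 16.98 | −1.61 | 2.02 | 0.006 | 0.852 |

*Table 1: Contributions to $E$ in percent, and the resulting $1/E$, for $\lambda_3=\eta=0$.*

The NNLO terms sum to 0.2–0.4%. At large masses this small total results from a cancellation between the QCD and Yukawa terms, so neither should be included alone.

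The one-loop and two-loop QCD terms of the overall constant are [17,23]

$$
Z_h=1+a_t\left(2-3l_t-\frac{3m_h^2}{5m_t^2}\right)+(12-2\sqrt3\pi)a_\lambda+a_sa_t\left(\tfrac{37}{3}+20l_t-12l_t^2\right)+\dots\simeq1.009,
$$

where $l_t=\ln[\mu^2/m_t^2(\mu)]$. We have not evaluated its remaining two-loop terms numerically. They rescale the branching ratio by the same factor for all masses and couplings. With this value of $Z_h$, the gaugeless branching ratios for the three masses are 0.250, 0.233 and 0.217.

The singlet couplings contribute

$$
\begin{aligned}
\Delta E&=a_t(2.749\,a_3-2.899\,a_\eta)+a_\lambda(13.37\,a_3-12.23\,a_\eta)+E_{PP}\\
&\simeq1.6\times10^{-4}\,(\lambda_3-\eta)+E_{PP}.
\end{aligned}
$$

By Eq. (19), $|\Delta E|<4\times10^{-4}$ whenever $|\lambda_3|\le1$ and $\eta\le1$.

A complete prediction is obtained by adding the second-order terms of $|Z_h|^2/(4E)$ to the full NLO branching ratio. Near or below 1 TeV, power corrections exceed the NNLO terms. At several TeV, the electroweak Sudakov logarithms must also be resummed [8,10].

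## 6 Summary

We have extended the prediction for $H\to hh$ in the singlet model beyond one loop, for a heavy second Higgs boson in the gaugeless limit.

- The widths into $hh$, $W_LW_L$ and $Z_LZ_L$ are in the ratio $K^2:2:\rho^2$ to all orders. With an on-shell mixing angle, the whole correction to $\Gamma(H\to hh)$ is the SM constant $K^2\simeq1.04$.
- The branching ratio at NNLO is given by Eq. (20) for arbitrary singlet couplings. All terms of $E$ are in closed form except $E_{PP}$, which is a convergent phase-space integral enclosed by Eq. (19).
- The singlet couplings first affect the branching ratio at NNLO. For couplings up to one, they do so by less than $4\times10^{-4}$.
- At leading order in the portal coupling, the two-loop amplitude is given by Eq. (21).

We have not computed the two-loop power corrections, the two-loop gauge corrections to the exclusive channel, or the relation between $\mathcal C$ and the Lagrangian parameters at finite $\lambda_3$. The low-mass region of Ref. [3] is also outside the scope of these results.

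## A Appendix: Analytical details

### A.1 Massless integrals

We work in $d=4-2\epsilon$ with the measure $e^{\epsilon\gamma_E}d^dk/\pi^{d/2}$ and set $Q^2=1$. The bubble, and the triangle with two on-shell legs, are

$$
\begin{aligned}
G(\nu_1,\nu_2)&=e^{\epsilon\gamma_E}\frac{\Gamma(\frac d2-\nu_1)\Gamma(\frac d2-\nu_2)\Gamma(\nu-\frac d2)}{\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(d-\nu)},\\
T(\nu_1,\nu_2,\nu_3)&=e^{\epsilon\gamma_E}\frac{\Gamma(\frac d2-\nu_1-\nu_3)\Gamma(\frac d2-\nu_2-\nu_3)\Gamma(\nu-\frac d2)}{\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(d-\nu)} .
\end{aligned}
$$

Here $\nu$ is the sum of the indices, and $\nu_3$ belongs to the exchanged line. We need

$$
\begin{aligned}
I_G&=G(1,1)=\frac1\epsilon+2+\left(4-\frac{\zeta_2}{2}\right)\epsilon+\dots,\\
I_S&=I_G\,G(1,1+\epsilon)=\frac1{2\epsilon^2}+\frac5{2\epsilon}+\frac{19}{2}-\frac{\zeta_2}{2}+\dots,\\
I_P&=I_G\,T(1,1,\epsilon)=I_S+\zeta_2+\dots,
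\end{aligned}
$$

and the five-line propagator integral $I_K=6\zeta_3+\mathcal O(\epsilon)$ [24].

With $n=(Q^2/\mu^2)^{-\epsilon}$, the bare functions are

$$
\begin{aligned}
\mathcal D_0^{-1}&=1+3a_tI_Gn+\frac{12\epsilon\,a_\lambda^2-9(1-\epsilon)a_t^2}{2-3\epsilon}\,I_Sn^2+\mathcal O(a_sa_t),\\
F_0&=1-6a_\lambda I_Gn+\left[36a_\lambda^2(I_G^2+I_P)+36a_\lambda a_tI_S-18a_t^2I_B\right]n^2,\\
p_0&=I_Gn+\left[-6a_\lambda I_G^2-6a_tI_S+a_g(8I_S-I_G^2-2I_K)\right]n^2 .
\end{aligned}
$$

The two-loop terms arise as follows.

- In $\mathcal D_0^{-1}$ they are the sunrise graph and the quark self-energy insertions. The latter have weights $\frac12a_tI_G$ and $a_tI_G$ on the left- and right-handed lines.
- In $F_0$ they are the bubble chain, the crossed-channel bubble, the self-energy insertions and the box $I_B$.
- In $p_0$, in Feynman gauge, the gauge self-energies give $4I_S$ and the exchange graph gives $4I_S-I_G^2-2I_K$.

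We substitute

$$
a_t\to a_t+\frac{9a_t^2}{2\epsilon},\qquad a_\lambda\to a_\lambda+\frac{12a_\lambda^2+6a_\lambda a_t-3a_t^2}{\epsilon}.
$$

We then multiply the three functions by $1-3a_t/\epsilon$, $1+6a_\lambda/\epsilon$ and $1+(12a_\lambda+6a_t-6a_g)/\epsilon$, respectively. The remaining poles are local. Removing them gives Eqs. (11), (21) and (22).

It remains to compute $I_B=\iint\mathcal N/(D_aD_bD_cD_dD_uD_v)$. Route the momenta as $k_a=k$, $k_b=k+p_1$, $k_c=k-l$ and $k_d=k-p_2$, with $p_i^2=0$. Then

$$
\begin{aligned}
4\mathcal N={}&2D_aD_c+2D_bD_d-D_v(D_a+D_b)-D_u(D_a+D_d)\\
&+D_a+D_c+l^2(D_b+D_d-1).
\end{aligned}
$$

The third and fourth terms integrate to zero, because $T(\epsilon,1,1)=-G(1,1+\epsilon)$. Define

$$
J_\nu=\iint\frac{l^2}{D_aD_cD_dD_u^\nu D_v},\qquad J=\iint\frac{l^2}{D_aD_bD_cD_dD_uD_v}.
$$

In terms of these,

$$
4I_B=2I_G^2+2I_P+I_K+\frac{1-2\epsilon}{\epsilon}I_G^2+2J_1-J .
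$$

Integration by parts [24] with $\partial_k\cdot k_d$ and with $\partial_l\cdot k_c$ gives

$$
\begin{aligned}
-2\epsilon J_\nu&=2G(2,1)\,T(\nu,1,\epsilon)-\iint\frac{l^2}{D_aD_c^2D_dD_u^\nu},\\
(1-2\epsilon)J&=\frac{(1-2\epsilon)^2}{\epsilon}I_G^2-2J_2+I_K .
\end{aligned}
$$

The integral in the first line is a nested one-loop integral. It equals $-2(1-\epsilon)I_S$ for $\nu=1$ and $2(1-2\epsilon)(1-3\epsilon)I_S$ for $\nu=2$. Thus

$$
\epsilon J_1=(1-2\epsilon)I_P-(1-\epsilon)I_S,\qquad \epsilon J_2=-(1-2\epsilon)(1-3\epsilon)(I_P-I_S).
$$

Combining these results,

$$
I_B=\frac12I_G^2+I_P-I_S+\mathcal O(\epsilon)=\frac1{2\epsilon^2}+\frac2\epsilon+6+\frac{\zeta_2}{2}+\mathcal O(\epsilon).
$$

### A.2 Portal vertex functions

With Feynman parameters satisfying $\alpha_1+\alpha_2+\alpha_3=1$,

$$
C_1=\int\frac{d\alpha_1d\alpha_2}{\alpha_3-\alpha_1\alpha_2-x\alpha_2\alpha_3-i0},\qquad C_2=\int\frac{d\alpha_1d\alpha_2}{\alpha_1+\alpha_2-\alpha_1\alpha_2-x\alpha_2\alpha_3}.
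$$

Put $w=1-x$ and $q(r)=1-r+r^2$. Integrating over $\alpha_1$ gives

$$
\begin{aligned}
{\rm Re}\,C_1&=\int_0^1\frac{dr}{1+wr}\ln\frac{1-xr}{r}=\frac{\zeta_2-{\rm Li}_2(1-w^2)}{2w},\\
C_2&=\int_0^1\frac{dr}{1-wr}\ln\frac{q(r)}{r(w+xr)} .
\end{aligned}
$$

Differentiating $wC_2$ and integrating by parts in $r$, we find

$$
\frac{d(wC_2)}{dw}=\frac{\pi}{\sqrt3\,q(w)}+\left[\frac1{1-w}+\frac{q'(w)}{q(w)}\right]\ln w,\qquad C_2\big|_{x=0}=\frac23\zeta_2 .
$$

Define $\mathcal I[f]=\int_0^1dx\,\frac{1-x}{x}\,[f(x)-f(0)]$. For $b$ we sum the series $b=\sum_{n\ge1}x^n/[n(n+1)]$, and for the triangles we integrate by parts once:

$$
\begin{aligned}
\mathcal I[b]&=2\zeta_2-3,&\mathcal I[b/x]&=\tfrac74-\zeta_2,\\
\mathcal I[{\rm Re}\,C_1]&=\tfrac12\zeta_2-\tfrac32\zeta_2\ln2+\tfrac58\zeta_3,&\mathcal I[C_2]&=\tfrac23\zeta_2+\zeta_3-\tfrac{2\pi}{3}{\rm Cl}_2 .
\end{aligned}
$$

Here we used

$$
\int_0^1dw\,\frac{\ln w\ln(1-w)}{1+w}=\frac{13}{8}\zeta_3-\frac32\zeta_2\ln2,\qquad \int_0^1dw\,\frac{\ln(1-w)}{q(w)}=-\frac{2}{\sqrt3}{\rm Cl}_2 .
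$$

The term with $q'/q$ drops out by antisymmetry under $w\to1-w$.

### A.3 Four-body phase space

Write $x=z\bar z$ and $y=(1-z)(1-\bar z)$, and let $\Delta=z-\bar z$ and $\Sigma=z+\bar z$. The normalized measure is $6\Delta^2dz\,d\bar z$ on the unit square. The cosines $c_1,c_2$ of the decay angles of the pairs (12) and (34) are uniformly distributed, and

$$
s_{123},\,s_{124}=\frac{\Sigma\mp c_2\Delta}{2},\qquad s_{234},\,s_{134}=\frac{2-\Sigma\mp c_1\Delta}{2}.
$$

The angular averages of $1/s_{123}$ and $1/s_{234}$ are $L_1/\Delta$ and $L_2/\Delta$, where $L_1=\ln(z/\bar z)$ and $L_2=\ln[(1-\bar z)/(1-z)]$. The remaining integrals are Beta functions and their derivatives:

$$
\begin{aligned}
\langle x^my^n\rangle&=\frac{12\,m!\,(m+1)!\,n!\,(n+1)!}{(m+n+2)!\,(m+n+3)!},\\
\left\langle\frac{x^my^n}{s_{123}}\right\rangle&=\frac{12\,(m!)^2\,n!\,(n+1)!}{[(m+n+2)!]^2},\\
\langle x^my^nu\bar u\rangle&=48\left[\frac{m!\,n!}{(m+n+1)!}\right]^2\psi'(m+n+2),\\
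\langle x^mu^2\rangle&=2\langle x^{m-1}\rangle-\frac{24}{m+1}\int_0^1dr\,r^m\,\frac{1-r}{1+r}\ln r\qquad(m\ge1).
\end{aligned}
$$

In particular $\langle1/(s_{123}s_{124})\rangle=\langle u\bar u\rangle/4=12(\zeta_2-1)$.

*Terms linear in $a_\lambda$.* Summing the moments gives

$$
\begin{aligned}
\left\langle\frac{x\,u^2}{1-x}\right\rangle&=66-48\zeta_2+72\zeta_2\ln2-54\zeta_3,&\left\langle\frac{x\,u\bar u}{1-x}\right\rangle&=48-48\zeta_2+36\zeta_4,\\
\left\langle\frac1{(1-x)s_{123}}\right\rangle&=24\zeta_2-36,&\left\langle\frac1{(1-y)s_{123}}\right\rangle&=24-12\zeta_2 .
\end{aligned}
$$

The two entries of the first line add up to $\langle(u+\bar u)W\rangle/2$. Partial fractions in $\bar z$ give one more average,

$$
\begin{aligned}
\left\langle\frac{1}{(1-x)(1-y)s_{123}}\right\rangle
&=12\int_0^1dz\,\ln z\left[\left(\frac1z-\frac{q'}{q}\right)\ln(1-z)-\left(\frac1{1-z}+\frac{q'}{q}\right)\ln z\right]\\
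&=12\left(\zeta_3-2\zeta_3+\tfrac43\zeta_3\right)=4\zeta_3 .
\end{aligned}
$$

Since $Y=\frac{3}{(1-x)(1-y)}-\frac1{1-x}-\frac1{1-y}$, it follows that $\langle(u+\bar u)Y\rangle=48(1+\zeta_3-\zeta_2)$.

*Quadratic terms.* Expanding in $x$ and $y$ turns the required averages into convergent series of the moments above. Their sums are

$$
\langle Y\rangle\simeq2.125,\quad\langle W\rangle\simeq1.914,\quad\langle Y^2\rangle\simeq5.434,\quad\langle YW\rangle\simeq5.091,\quad\langle W^2\rangle\simeq4.857,
$$

which give the numbers in Eq. (19).

*The box cut.* Averaging over the azimuth between the two decay planes turns $s_{13}s_{24}-s_{14}s_{23}$ into $-xy\,c_1c_2$. The left side of Eq. (13) is therefore $\langle(1-c_1c_2)/(s_{123}s_{234})\rangle/48$, with

$$
\left\langle\frac{c_1c_2}{s_{123}s_{234}}\right\rangle=6\iint dz\,d\bar z\left(\frac{\Sigma L_1}{\Delta}-2\right)\left(\frac{(2-\Sigma)L_2}{\Delta}-2\right).
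$$

We use $\Sigma(2-\Sigma)=\Delta^2+2z(1-z)+2\bar z(1-\bar z)$ together with

$$
\iint L_1L_2=2\zeta_2-2,\qquad\iint\frac{\Sigma L_1}{\Delta}=2\zeta_2-1,\qquad\iint\frac{z(1-z)L_1L_2}{\Delta^2}=1 .
$$

The last integral follows from

$$
\int_0^1d\bar z\,\frac{L_1L_2}{\Delta^2}=\frac{{\rm Li}_2(z)+\ln z\ln(1-z)+\frac12\ln^2(1-z)}{z}+(z\to1-z).
$$

The average with $c_1c_2$ is then $60-36\zeta_2$, which proves Eq. (13).

### A.4 An independent check of the box

The box contribution to $b_\Lambda$ is fixed by the overall divergence of the three-loop correlator. To extract it we set the external momentum to zero, give the scalar lines unit mass and take $\mu=1$. The graph becomes $\int_k\chi(k^2)^2$, where

$$
k^\mu\chi(k^2)=\int_l\frac{(k-l)^\mu}{(k-l)^2(l^2+1)^2}.
$$

At large $k$ one has $\chi\to[A+B(k^2)^{-\epsilon}]/k^2$, with $A=e^{\epsilon\gamma_E}\Gamma(\epsilon)$ and $B=-(1-\epsilon)I_G$.

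We add the counterterm $-A^2/\epsilon$ for the box and $A/\epsilon^2$ for the two vertex subgraphs. The poles are

$$
\frac{e^{\epsilon\gamma_E}}{\epsilon\,\Gamma(2-\epsilon)}\left(A^2+AB+\frac{B^2}{3}\right)-\frac{A^2}{\epsilon}+\frac{A}{\epsilon^2}=\frac1{3\epsilon^3}-\frac1{3\epsilon}+\mathcal O(1).
$$

A three-loop simple pole enters $b_\Lambda$ with a factor 6. With the prefactor $-18a_t^2$, this gives $36a_t^2$.

The box part of Eq. (23) is then $a_t^2(18-18\ell^2+36\zeta_2)$. Subtracting the box part of $|F|^2$, which is $a_t^2(-18\ell^2+72\zeta_2)$, reproduces Eq. (14).

## References

[1] ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.

[2] V. Silveira and A. Zee, Phys. Lett. B 161 (1985) 136; R. Schabinger and J. D. Wells, hep-ph/0509209; B. Patt and F. Wilczek, hep-ph/0605188.

[3] F. Bojarski, G. Chalons, D. López-Val and T. Robens, arXiv:1511.08120.

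[4] S. Kanemura, M. Kikuchi and K. Yagyu, arXiv:1608.01582; R. Costa, M. O. P. Sampaio and R. Santos, arXiv:1704.02327.

[5] A. Denner, S. Dittmaier and J.-N. Lang, arXiv:1808.03466.

[6] M. Aiko, S. Kanemura, M. Kikuchi, K. Sakurai and K. Yagyu, arXiv:2311.15892; H. Bahl, J. Braathen, M. Gabelmann, K. Radchenko and G. Weiglein, arXiv:2603.28296.

[7] J. Braathen and S. Kanemura, arXiv:1911.11507; H. Bahl, J. Braathen, M. Gabelmann and S. Paßehr, arXiv:2503.15645.

[8] S. Alte, M. König and M. Neubert, arXiv:1806.01278 and arXiv:1902.04593.

[9] S. Chigusa, S. Knapen, T. Opferkuch, I. Savoray, C. Scherb and W. L. Xu, arXiv:2611.07056.

[10] J. Chiu, A. Fuhrer, R. Kelley and A. V. Manohar, arXiv:0909.0012.

[11] A. Ghinculov, hep-ph/9507240; A. Ghinculov and J. J. van der Bij, hep-ph/9511414; A. Frink, B. A. Kniehl, D. Kreimer and K. Riesselmann, hep-ph/9606310.

[12] A. Gehrmann-De Ridder, T. Gehrmann, E. W. N. Glover and G. Heinrich, arXiv:0802.0813.

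[13] M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B 261 (1985) 379.

[14] M. Beneke and V. A. Smirnov, hep-ph/9711391.

[15] T. Kinoshita, J. Math. Phys. 3 (1962) 650; T. D. Lee and M. Nauenberg, Phys. Rev. 133 (1964) B1549.

[16] R. Barbieri, M. Beccaria, P. Ciafaloni, G. Curci and A. Viceré, Phys. Lett. B 288 (1992) 95.

[17] L. Durand, B. A. Kniehl and K. Riesselmann, Phys. Rev. Lett. 72 (1994) 2534; B. A. Kniehl, Nucl. Phys. B 376 (1992) 3.

[18] K. G. Chetyrkin, hep-ph/9608318, and references therein.

[19] S. P. Martin, hep-ph/0312092.

[20] D. Buttazzo et al., arXiv:1307.3536.

[21] S. P. Martin, arXiv:1709.02397.

[22] S. P. Martin and D. G. Robertson, arXiv:1907.02500.

[23] B. A. Kniehl and M. Steinhauser, hep-ph/9508241, Eqs. (6), (11) and (13).

[24] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192 (1981) 159.
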